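\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{con}[thm]{Conventions}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\CharM}{\overline{\mathcal{M}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Stable logarithmic maps via the relative Jacobian]{Stable logarithmic maps to Deligne--Faltings pairs via the relative Jacobian}
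\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on stable log maps}
Chen \cite{Chen} proved that minimal stable log maps to a rank one Deligne--Faltings pair form a proper Deligne--Mumford stack, finite over the stack of usual stable maps. His proof first constructs a stack of all log maps by Artin's criteria and the log cotangent complex. It then establishes, one at a time, the openness of minimality, quasi-finiteness, representability, the universal property, boundedness, and the existence and uniqueness of limits. Gross and Siebert \cite{GS} gave an independent construction for a wider class of targets. It also passes through a larger stack, built over Olsson's stack of log structures \cite{Olsson}, and through a stable reduction theorem with arbitrary generic fiber.

Wise \cite{Wise1} proved algebraicity for general targets, using Olsson's stack, representability of Hom stacks, a left adjoint to the pull-back of \'etale sheaves, and Gillam's minimality criterion \cite{Gillam}. He treated quasi-finiteness in \cite{Wise2}. The properness theorems of \cite{AC} and \cite{ACMW} are obtained by reduction to Chen's rank one case.

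A parallel development concerns the double ramification cycle. Holmes \cite{Holmes} resolved the Abel--Jacobi section by toric charts indexed by integer weightings of the dual graph, and identified the result, in characteristic zero, with the normalized closure of that section in the Jacobian. Marcus and Wise \cite{MW} resolved it by a stack of piecewise linear functions, and proved that the extended Abel--Jacobi map is proper. They work over Olsson's stack, construct minimal objects, and use non-coherent log structures in the valuative criterion. These two papers are the closest in method to the present one.

\subsection{The approach and main results}
Let $X^{log}=(X,\sM_X)$ be a \emph{rank one Deligne--Faltings pair}. Thus $X$ is a projective variety, and we are given a map $\N\to\CharM_X$ which locally lifts to a chart. Equivalently, $X$ carries a line bundle $L$ and a homomorphism $s:L\to\sO_X$. We make no smoothness assumption, and $s$ may be zero.

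Fix discrete data $\Gamma=(\beta,g,n,(c_i)_{i=1}^n)$, consisting of a curve class, a genus, a number of markings, and contact orders $c_i\geq 0$. A log map from a log curve to $X^{log}$ is \emph{stable} if its underlying map is. Let $\sK_\Gamma(X^{log})$ be the category, fibered over schemes, of minimal stable log maps with data $\Gamma$. The definition of minimality is recalled in Section \ref{ss:min}. We give a short proof of Theorems 1.2.1 and 1.2.3 of \cite{Chen}:

\begin{thm}\label{thm:main}
The forgetful morphism $\sK_\Gamma(X^{log})\to\sK_{g,n}(X,\beta)$ to the stack of usual stable maps is representable and finite. In particular, $\sK_\Gamma(X^{log})$ is a proper Deligne--Mumford stack.
\end{thm}

\begin{thm}\label{thm:main2}
With its tautological log structure, $\sK_\Gamma(X^{log})$ represents the category of all stable log maps with data $\Gamma$, fibered over fs log schemes.
\end{thm}

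Here is the idea. To lift a map $f:C\to X$ to a log map is to give a section $\alpha$ of $\CharM_C$, and an isomorphism of $(f^*L,f^*s)$ with the line bundle and section $(L_\alpha,s_\alpha)$ attached to $\alpha$. Choose an auxiliary point on each component of $C$, and at first \emph{remember only the values of the section at these points}. The resulting moduli problem is unobstructed. Over a versal family of curves, it is represented by an explicit scheme $Y$ which is smooth over a toric variety. Fixing the multidegree $d$ of $L_\alpha$, we get a morphism of schemes
\[
\Phi:Y^d\longrightarrow J\times\A^V,
\]
where $V$ is the set of auxiliary points, and $J$ is the Jacobian of line bundles trivialized at them.

We show that $\Phi$ is finite. The locus of trivial log structure is dense in $Y$, so the valuative criterion only has to be checked for a smooth generic fiber with trivial log structure on the base. There it says that an effective Cartier divisor supported on the closed fiber and the markings is a section of $\CharM_C$. Finally, restoring the whole section is a closed condition. Hence, \'etale locally on $\sK_{g,n}(X,\beta)$, the stack $\sK_\Gamma(X^{log})$ is a closed subscheme of a base change of $\Phi$.

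The one morphism $\Phi$ thus accounts for algebraicity, representability, boundedness, separatedness and the existence of limits. No stack of log structures and no log deformation theory appear. Minimal log structures need not be constructed, since the toric log structure of $Y$ is already minimal. Automorphisms of log maps are never studied, and no limit of a degenerate log map is ever taken. We use only basic log geometry and the classical theorems stated in the appendices, and no result of the papers discussed above. Several of those papers treat more general targets, which we do not consider.

\begin{rem}
Several ingredients have precedents. The description of sections of $\CharM_C$ by values and slopes is in \cite{Chen,GS} and \cite[Remark 7.3]{CCUW}, and proper base change is used for a similar purpose in \cite[Section 3]{Wise2}. Slopes are bounded by degrees in \cite{Chen,GS}. Our cones are those of \cite{Holmes} with an additional coordinate for each vertex, and the finiteness of $\Phi$ is an analogue, for non-negative rigidified functions, of the properness results of \cite{Holmes,MW}. Passing to an unobstructed universal problem in which smooth curves are dense is a method of \cite{AW}. What we add is the reduction, through the auxiliary points, of all of Chen's theorem to the finiteness of $\Phi$, together with a direct proof of that finiteness.
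\end{rem}

\subsection{Outline of the paper}
Section \ref{sec:toric} constructs $Y$. Section \ref{sec:finite} proves that $\Phi$ is finite. Section \ref{sec:stack} cuts out the log maps, checks minimality, and deduces the two theorems. The appendices contain the standard facts that we use.

\subsection{Conventions}
All schemes are over an algebraically closed field $\C$ of characteristic zero. Log structures are fine and saturated (fs), are defined in the \'etale topology, and are written additively. We write $\exp:\sM_T\to\sO_T$ for the structure map, $\CharM_T=\sM_T/\sO_T^*$ for the characteristic, and $\bar m$ for the class of a section $m$ of $\sM_T$. A log scheme and its underlying scheme are denoted by the same letter, except for $X^{log}$.

For $\alpha\in\Gamma(T,\CharM_T)$, the local lifts of $\alpha$ to $\sM_T$ are the generators of a line bundle $L_\alpha$, and $\exp$ induces a homomorphism $s_\alpha:L_\alpha\to\sO_T$. The pair $(L,s)$ arises in this way from the generator of $\N$.

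\section{A toric model for sections of the characteristic}\label{sec:toric}

\subsection{Values and slopes}\label{ss:slopes}

\begin{con}\label{con:B}
Fix an $n$-marked prestable curve $C_0$ over $\C$, with dual graph $G$, vertex set $V$ and edge set $E$. Order the two branches at each node $l\in E$, and let $l^-,l^+\in V$ be the components containing the first and the second branch. By Lemma \ref{lem:chart}, $C_0$ is the fiber at a point $0$ of a family of marked prestable curves $C\to B$, over a smooth variety, with the following properties.
\begin{enumerate}
\item There is a smooth map $(t_l):B\to\A^E$ with $0\mapsto 0$. The singular locus of $C\to B$ is a disjoint union, over $l\in E$, of sections over the divisors $\{t_l=0\}$, with ordered branches. Near the node $l$, the curve is \'etale locally $xy=t_l$, where $x$ is the coordinate on the first branch. The canonical log structure of $B$ is pulled back from the toric one on $\A^E$.
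\item There are sections $\sigma_v$, for $v\in V$, disjoint from the nodes and from the markings $\Sigma_i$, such that $\sigma_v(0)$ lies on the component $v$.
\item For every geometric point $b$ of $B$, the dual graph of $C_b$ is obtained from $G$ by contracting the edges with $t_l(b)\neq0$. The vertex $v$ goes to the component containing $\sigma_v(b)$, and the ordering of branches is preserved.
\end{enumerate}
\end{con}

Let $T\to B$ be a morphism of log schemes, and $C_T$ the induced log curve. Let $\tau_l\in\Gamma(T,\sM_T)$ be the image of $\log t_l$, and let $T_l\subset T$ be the closed subscheme $\{t_l=0\}$.

Consider a section $\alpha$ of $\CharM_{C_T}$. Since $\sigma_v^*\sM_{C_T}=\sM_T$, it has \emph{values}
\[
\alpha_v=\sigma_v^*\alpha\in\Gamma(T,\CharM_T).
\]
Along a marking, the sheaf $\CharM_{C_T}^{gp}/\CharM_T^{gp}$ is the constant sheaf $\Z$, generated by the logarithm of a local equation. Along the node $l$ it is again $\Z$, generated by $\log x$. So $\alpha$ has a \emph{contact order} at each marking, which is a locally constant function on $T$, and a \emph{slope} at each node $l$, which is a locally constant function on $T_l$. For $u\in\Z^E$, we say that $\alpha$ \emph{has slopes $u$} if its slope equals $u_l$ on $T_l$ for every $l$. This puts no condition on $u_l$ when $T_l$ is empty.

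\begin{lem}\label{lem:PL}
The map $\alpha\mapsto(\alpha_v)$ is a bijection from the sections of $\CharM_{C_T}$ with contact orders $(c_i)$ and slopes $u$ to the tuples in $\Gamma(T,\CharM_T)^V$ satisfying
\begin{equation}\label{equ:edge}
\alpha_{l^+}=\alpha_{l^-}+u_l\bar\tau_l\quad\text{in $\CharM_T^{gp}$, for all $l\in E$.}
\end{equation}
\end{lem}
\begin{proof}
Both sides are the global sections of \'etale sheaves on $T$. By proper base change (G4), and because contact orders and slopes are locally constant, the stalks of these sheaves are the corresponding sets for the geometric fibers. So we may assume that $T$ is a geometric point. Put $Q=\CharM_T$.

Away from nodes and markings, $\CharM_{C_T}$ is the constant sheaf $Q$. A section there is an element of $Q$ for each component, called its \emph{degeneracy}. By Conventions \ref{con:B}(3), this is a tuple $(\alpha_v)$ satisfying (\ref{equ:edge}) for the edges with $\bar\tau_l=0$. At a marking the stalk is $Q\oplus\N$, so there is a unique extension with contact order $c_i$. At a node $l$ the stalk is
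\[
Q\oplus_\N\N^2=\{\,e+k\log x\ :\ k\in\Z,\ e\in Q,\ e+k\bar\tau_l\in Q\,\},
\]
and $e+k\log x$ generizes to $e$ on the first branch and to $e+k\bar\tau_l$ on the second. So an extension with slope $u_l$ exists exactly when (\ref{equ:edge}) holds for $l$, and it is unique.
\end{proof}

\subsection{The toric model}

\begin{defn}
For a log scheme $T$ over $B$, let $\sY(T)$ be the set of pairs $(\alpha,m)$, where $\alpha$ is a section of $\CharM_{C_T}$ with contact orders $(c_i)$, and $m=(m_v)\in\Gamma(T,\sM_T)^V$ satisfies $\bar m_v=\alpha_v$. In other words, $m_v$ is a generator of $\sigma_v^*L_\alpha$.
\end{defn}

\begin{constr}
Let $\Lambda$ be the lattice with basis $\{e_v\}_{v\in V}\sqcup\{e_l\}_{l\in E}$. For $u\in\Z^E$, put
\[
r_l^u=e_{l^+}-e_{l^-}-u_le_l,
\]
and let $P_u$ be the saturation in $\Lambda$ of the monoid generated by all $e_v$, $e_l$ and $\pm r^u_l$. It is the monoid dual to the cone
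\[
\kappa_u=\{\,r^u_l=0\text{ for all }l\,\}\subset\R_{\geq0}^{V\sqcup E}.
\]
The intersection $\kappa_u\cap\kappa_{u'}$ is a face of both cones, cut out by the $e_l$ with $u_l\neq u'_l$. Hence the $\kappa_u$ and their faces form a fan, possibly infinite. Its toric variety $Z=\bigcup_u\Spec\C[P_u]$ is separated and locally of finite type, and the characters $e_l$ define a map $Z\to\A^E$. Put
\[
Y=B\times_{\A^E}Z,\qquad Y_u=B\times_{\A^E}\Spec\C[P_u],
\]
with the log structure pulled back from $Z$. The $Y_u$ are affine and of finite type over $B$, they form an open cover of $Y$, and
\begin{equation}\label{equ:overlap}
Y_u\cap Y_{u'}=Y_u\cap\{\,t_l\neq0\text{ whenever }u_l\neq u_l'\,\}.
\end{equation}
Let $Y^\circ\subset Y$ be the preimage of the torus of $Z$. It is dense, because $Y\to Z$ is smooth and hence open. Over $Y^\circ$ the log structure is trivial and the curve is smooth.
\end{constr}

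\begin{prop}\label{prop:Y}
The log scheme $Y$ represents $\sY$.
\end{prop}
\begin{proof}
Let $\sY_u\subset\sY$ be the subfunctor where $\alpha$ has slopes $u$. Slopes are locally constant on the closed sets $T_l$, so the $\sY_u$ form an open cover of the sheaf $\sY$.

By (L2), a $B$-morphism $T\to Y_u$ is a homomorphism $P_u\to\Gamma(T,\sM_T)$ with $e_l\mapsto\tau_l$. Since $\sM_T$ is saturated, this is a choice of images $m_v\in\Gamma(T,\sM_T)$ of the $e_v$ such that every $m_{l^+}-m_{l^-}-u_l\tau_l$ is a unit. That condition is (\ref{equ:edge}) for the tuple $(\bar m_v)$. By Lemma \ref{lem:PL}, $Y_u$ represents $\sY_u$.

An element of $\sY_u(T)$ lies in $\sY_{u'}(T)$ if and only if $T_l$ is empty whenever $u_l\neq u'_l$. So the overlaps are those in (\ref{equ:overlap}). The two identifications agree on an overlap, since each is determined by the $m_v$, and therefore they glue.
\end{proof}

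\section{The finiteness theorem for the Abel--Jacobi map}\label{sec:finite}

\subsection{Statement of the finiteness theorem}
Fix $d\in\Z^V$, and let $T$ be a $B$-scheme. A line bundle $N$ on $C_T$ has \emph{multidegree $d$} if $N(-\sum d_v\sigma_v)$ has degree zero on every component of every geometric fiber. By (G2) this is an open condition on $T$.

Let $J(T)$ be the set of isomorphism classes of pairs $(N,\epsilon)$, where $N$ has multidegree $d$, and $\epsilon=(\epsilon_v)$ consists of a generator of $\sigma_v^*N$ for each $v$. Such pairs have no non-trivial automorphisms. If we kept only one of the $\epsilon_v$, this functor would be isomorphic to $\Pic^0_{C/B}$. So $J$ is a $\G_m^{|V|-1}$-torsor over $\Pic^0_{C/B}$, and by (G2) it is a smooth separated $B$-scheme.

Let $Y^d\subset Y$ be the open subscheme where the universal $L_\alpha$ has multidegree $d$. We have a morphism of $B$-schemes
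\[
\Phi:Y^d\longrightarrow J\times\A^V,\qquad(\alpha,m)\longmapsto\big((L_\alpha,m),\ (\exp m_v)_{v\in V}\big).
\]

\begin{thm}\label{thm:finite}
The morphism $\Phi$ is finite.
\end{thm}

We first bound the slopes, then extend points of $Y^\circ$, and conclude in Section \ref{ss:pf}.

\subsection{Boundedness of the slopes}
Put $|d|=\sum_v|d_v|$.

\begin{lem}\label{lem:bound}
$Y^d$ is contained in the union of the finitely many $Y_u$ with $|u_l|\leq|d|$ for all $l$.
\end{lem}
\begin{proof}
Consider a geometric point $(\alpha,m)$ of $Y^d$, with characteristic monoid $Q$. Let $u_l$ be the slope of $\alpha$ if $l$ is a node of the fiber, and put $u_l=0$ otherwise. The point lies in $Y_u$, and we must bound $u$.

Let $A$ be the normalization of a component, and lift its degeneracy to an element $\mu$ of the base log structure. Then $\mu$ generates $L_\alpha|_A$ away from the special points. At a special point $p\in A$ with coordinate $z$, a local generator is $\mu+k_p\log z$. Here $k_p$ is $c_i$ at the $i$-th marking, $u_l$ on the first branch of $l$, and $-u_l$ on the second. So $\mu$ is a rational section of order $-k_p$ at $p$, and
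\begin{equation}\label{equ:degree}
\sum_{p\in A}k_p=-\deg L_\alpha|_A.
\end{equation}

Order $Q$ by declaring $e'\leq e$ when $e-e'\in Q$. If $u_l\neq0$, the two degeneracies at $l$ are distinct and comparable; let $e$ be the smaller. Sum (\ref{equ:degree}) over the set of components of degeneracy $\leq e$. Nodes with both branches in this set cancel, and markings contribute $c_i\geq0$. A node with just one branch $p$ in the set has $k_p>0$, since otherwise the other branch would also have degeneracy $\leq e$. The node $l$ is of this kind, and contributes $|u_l|$. The right sides add up to at most $|d|$, so $|u_l|\leq|d|$.
\end{proof}

\subsection{The valuative criterion}
Let $R$ be a discrete valuation ring with fraction field $K$ and uniformizer $\pi$. Give $T=\Spec R$ the log structure generated by $\pi$, so that $\Gamma(T,\sM_T)=R\setminus\{0\}$. The next lemma is an instance of K.~Kato's description of log regular schemes \cite[Theorem 11.6]{KatoToric}; we include its proof.

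\begin{lem}\label{lem:div}
Let $C_T$ be a log curve over $T$ with smooth generic fiber. Then $\exp$ identifies $\sM_{C_T}$ with the sheaf of regular functions which are invertible outside the closed fiber and the markings.
\end{lem}
\begin{proof}
The surface $C_T$ is normal. We work in a strict henselization, and show that the divisor of such a function $h$ comes from exactly one element of the characteristic. Away from the nodes, this is unique factorization in a regular local ring.

At a node $xy=\pi^k$, the elements of the characteristic correspond to the monomials $\pi^ax^b$ and $\pi^ay^b$ with $a,b\geq0$, and distinct monomials have distinct divisors. After dividing $h$ by a power of $\pi$, and possibly exchanging $x$ and $y$, we may assume that $h$ has order $0$ along the branch $\{y=\pi=0\}$, and order $j\geq0$ along the other. The orders of $x$ are $0$ and $k$, so $h^k/x^j$ is a unit. Restricting to $\{y=\pi=0\}$, where $x$ is a uniformizer, shows that $k$ divides $j$. Hence $h$ is a unit times $x^{j/k}$.
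\end{proof}

\begin{prop}\label{prop:val}
Let $\eta:\Spec K\to Y^\circ\cap Y^d$ be a morphism of schemes. Every extension of $\Phi\circ\eta$ to $\Spec R$ lifts to an extension $\Spec R\to Y^d$ of $\eta$.
\end{prop}
\begin{proof}
The given extension consists of a map $T\to B$, a pair $(N,\epsilon)$ on $C_T$, and elements $a_v\in R$. The $t_l$ are non-zero in $R$, so $T\to B$ is a log morphism in a unique way.

At $\eta$ the base log structure is trivial and the curve is smooth. So there the pair $(L_\alpha,s_\alpha)$ is the ideal sheaf of $\sum c_i\Sigma_i$ with its inclusion, and $a_v=\exp m_v\neq0$. Identifying $(N,\epsilon)$ with $(L_\alpha,m)$ over $K$, we obtain a rational homomorphism
\[
\psi:N\dashrightarrow\sO_{C_T},\qquad\psi(\epsilon_v)=a_v,
\]
whose Cartier divisor $D$ has horizontal part $\sum c_i\Sigma_i$. Every component of the closed fiber meets some $\sigma_v$, at a smooth unmarked point. Restricting to $\sigma_v$ shows that the multiplicity of this component in $D$ is the valuation of $a_v$, which is non-negative. Thus $D$ is effective, and $\psi$ identifies $N$ with the ideal sheaf $\sO(-D)$.

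By Lemma \ref{lem:div}, the local equations of $D$ define a section $\alpha$ of $\CharM_{C_T}$ with contact orders $(c_i)$ and with $L_\alpha=\sO(-D)$. Let $m_v$ be the generator of $\sigma_v^*L_\alpha$ corresponding to $\epsilon_v$, so that $\exp m_v=a_v$. By Proposition \ref{prop:Y}, the pair $(\alpha,m)$ gives a morphism $T\to Y^d$. It extends $\eta$, and $\Phi$ takes it to $((N,\epsilon),(a_v))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}\label{ss:pf}
The scheme $Y^d$ is separated by construction, and of finite type by Lemma \ref{lem:bound}. Its open subset $Y^\circ\cap Y^d$ is dense. So $\Phi$ is proper, by Proposition \ref{prop:val} and (G5).

By (\ref{equ:overlap}), the fibers of $Y_u$ and $Y_{u'}$ over a geometric point of $B$ are either equal or disjoint. Hence a finite union of the $Y_u$ has affine fibers over $B$. By Lemma \ref{lem:bound}, each geometric fiber of $\Phi$ is then quasi-affine as well as proper, and so is finite. A proper morphism with finite fibers is finite. \qed

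\section{The stack of minimal stable log maps}\label{sec:stack}

\subsection{Log maps with a given underlying map}\label{ss:W}
Fix a $\C$-point $f_0:C_0\to X$ of $\sK_{g,n}(X,\beta)$. Take $B$ as in Lemma \ref{lem:chart}, and let $d_v$ be the degree of $f_0^*L$ on the component $v$. Since $B$ is smooth over the stack of prestable curves, $f_0$ has an affine \'etale neighborhood $S\to\sK_{g,n}(X,\beta)$ whose curve is pulled back along a map $S\to B$ taking the base point to $0$. Let $f:C_S\to X$ be the universal map.

After shrinking $S$, the bundle $f^*L$ has multidegree $d$, and each $\sigma_v^*f^*L$ has a generator $\epsilon_v$. Put $a_v=(f^*s)(\epsilon_v)\in\Gamma(S,\sO_S)$. These data define a morphism $S\to J\times\A^V$. On the curve over
\[
S'=S\times_{J\times\A^V}Y^d
\]
there is a unique isomorphism $\iota:f^*L\to L_\alpha$ with $\iota(\epsilon_v)=m_v$ for all $v$. By (G3), the condition
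\begin{equation}\label{equ:section}
s_\alpha\circ\iota=f^*s
\end{equation}
defines a closed subscheme $W\subset S'$. We give $W$ the log structure pulled back from $Y$.

\begin{prop}\label{prop:W}
The scheme $W$ is finite over $S$. Let $T$ be a log scheme with a morphism of schemes $T\to S$. Then log morphisms $T\to W$ over $S$ correspond naturally and bijectively to stable log maps over $T$ with data $\Gamma$ and underlying map $f_T$.
\end{prop}
\begin{proof}
Finiteness follows from Theorem \ref{thm:finite}. By Proposition \ref{prop:Y}, a morphism $T\to W$ over $S$ consists of
\begin{enumerate}
\item a lifting of $T\to B$ to a log morphism, that is, a log curve structure on $C_T$;
\item a pair $(\alpha,m)\in\sY(T)$ with $\exp m_v=a_v$;
\item an isomorphism $\iota:f_T^*L\to L_\alpha$ satisfying $\iota(\epsilon_v)=m_v$ and (\ref{equ:section}).
\end{enumerate}
The $m_v$ are determined by $\iota$, and the equations $\exp m_v=a_v$ follow from (\ref{equ:section}). What remains is a log curve, a section $\alpha$ with contact orders $(c_i)$, and an isomorphism $\iota$ satisfying (\ref{equ:section}). By (L1), this is exactly a log map as in the statement.
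\end{proof}

\subsection{Minimal logarithmic maps}\label{ss:min}
We recall the definition from \cite[Sections 3.3--3.5]{Chen}. Let $\xi$ be a log map over a geometric point with characteristic monoid $Q$, and let $\alpha$ be the associated section of the characteristic of the curve. The \emph{marked graph} $G_\xi$ is the dual graph, together with the slopes $u_l$ of $\alpha$ and the set of components of degeneracy zero. (In \cite{Chen}, a slope is recorded as a contact order $|u_l|$ and an orientation.)

Take the abelian group with a generator $e_A$ for each component $A$, and a generator $e_l$ for each node $l$, subject to the following relations:
\begin{enumerate}
\item $e_{A'}=e_A+u_le_l$, if the first branch of $l$ lies on $A$ and the second on $A'$;
\item $e_A=0$, if $A$ has degeneracy zero.
\end{enumerate}
Let $\Lambda_\xi$ be its quotient by torsion, and let $\CharM(G_\xi)$ be the saturation in $\Lambda_\xi$ of the monoid generated by the $e_A$ and $e_l$. Sending $e_A$ to the degeneracy of $A$, and $e_l$ to $\bar\tau_l$, defines a homomorphism
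\[
\phi_\xi:\CharM(G_\xi)\longrightarrow Q,
\]
because (\ref{equ:edge}) holds, $Q^{gp}$ is torsion free, and $Q$ is saturated.

\begin{defn}
The log map $\xi$ is \emph{minimal} if $\phi_\xi$ is an isomorphism. A family is minimal if all its geometric fibers are. An object of $\sK_\Gamma(X^{log})$ over a scheme $T$ is a log structure $\sM_T$, together with a minimal stable log map over $(T,\sM_T)$ with data $\Gamma$.
\end{defn}

\begin{prop}\label{prop:min}
The log map corresponding to $h:T\to W$ is minimal if and only if $h$ is strict.
\end{prop}
\begin{proof}
First let $\xi$ be the fiber of the universal family at a geometric point $w$ of $W$, and choose $u$ such that $w$ maps into $Y_u$. The chart gives a surjection $\chi:P_u\to\CharM_{W,w}$, and $\ker\chi^{gp}$ is generated by $F=\chi^{-1}(0)$, by (L3).

Define a surjection $q:\Lambda\to\Lambda_\xi$ as follows. Send $e_v$ to the generator of the component containing $\sigma_v$. Send $e_l$ to $e_l$ if $l$ is a node of the fiber, and to $0$ otherwise. Then $q$ kills every $r_l^u$, so $q(P_u)\subset\CharM(G_\xi)$. Comparing values on the basis of $\Lambda$ gives $\chi=\phi_\xi\circ q$. Hence $\phi_\xi$ is surjective, and $\ker\phi_\xi^{gp}$ is generated by $q(F)$.

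Let $p\in F$. A positive multiple of $q(p)$ is a sum of generators $e_A$ and $e_l$. Since $\CharM_{W,w}$ is sharp, $\phi_\xi$ kills each summand. But $\bar\tau_l\neq0$ for a node $l$, so each summand is an $e_A$ with $A$ of degeneracy zero, and vanishes in $\Lambda_\xi$. As $\Lambda_\xi$ is torsion free, $q(p)=0$. Thus $\phi_\xi$ is an isomorphism.

Now let $\xi'$ be the fiber at a geometric point $w'$ of $T$ lying over $w$. Pull-back preserves slopes, and by (L4) it preserves the set of components of degeneracy zero. So $G_{\xi'}=G_\xi$, and $\phi_{\xi'}$ is the composition of the isomorphism $\phi_\xi$ with $\CharM_{W,w}\to\CharM_{T,w'}$. By (L4), these compositions are all isomorphisms exactly when $h$ is strict.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}
A log structure on a scheme $T$, together with a strict morphism to $W$, is the same up to unique isomorphism as a morphism of schemes $T\to W$. So Propositions \ref{prop:W} and \ref{prop:min} give an equivalence
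\begin{equation}\label{equ:local}
\sK_\Gamma(X^{log})\times_{\sK_{g,n}(X,\beta)}S\ \cong\ W,
\end{equation}
under which the tautological log structure is $\sM_W$.

Log structures and their morphisms glue in the \'etale topology, and minimality is a condition on geometric fibers. So $\sK_\Gamma(X^{log})$ is a stack in the \'etale topology. The neighborhoods $S$ cover $\sK_{g,n}(X,\beta)$, each $W$ is finite over its $S$, and finite morphisms satisfy effective \'etale descent. Hence the forgetful morphism is representable and finite. Its target is a proper Deligne--Mumford stack by (G1), and therefore so is its source. This proves Theorem \ref{thm:main}.

Pulling back the tautological family defines a morphism from the log stack $\sK_\Gamma(X^{log})$ to the stack of all stable log maps with data $\Gamma$ over fs log schemes. By (\ref{equ:local}) and Proposition \ref{prop:W}, it is an equivalence over each $S$, and hence an equivalence. This proves Theorem \ref{thm:main2}. \qed

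\appendix

\section{Prerequisites on logarithmic and algebraic geometry}

\subsection{Log structures}
We use the following elementary facts; see \cite{KKato} or \cite{Ogus}.
\begin{enumerate}
\item[(L1)] Let $T$ be a log scheme and $f:T\to X$ a morphism of schemes. Liftings of $f$ to a log morphism $T\to X^{log}$ correspond to pairs $(\alpha,\iota)$, where $\alpha\in\Gamma(T,\CharM_T)$, and $\iota:f^*L\to L_\alpha$ is an isomorphism with $s_\alpha\circ\iota=f^*s$. Indeed, a local generator $\epsilon$ of $L$ gives a chart $\N\to\sM_X$, so a lifting is locally a section $\iota(\epsilon)$ of $\sM_T$ whose exponential is $f^*(s(\epsilon))$.
\item[(L2)] For an fs monoid $P$, log morphisms $T\to\Spec\C[P]$ correspond to homomorphisms $P\to\Gamma(T,\sM_T)$.
\item[(L3)] For a chart $P\to\sM_T$ and a geometric point $w$, the map $\chi:P\to\CharM_{T,w}$ is surjective, and $\ker\chi^{gp}$ is generated by $\chi^{-1}(0)$.
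\item[(L4)] The maps on stalks of characteristics induced by a log morphism take non-zero elements to non-zero elements. They are all isomorphisms if and only if the morphism is strict.
\end{enumerate}

\subsection{Classical results}
None of the following involves log structures.
\begin{enumerate}
\item[(G1)] For $X$ projective, $\sK_{g,n}(X,\beta)$ is a proper Deligne--Mumford stack \cite{BM}, \cite[Theorem 1.4.1]{AV}.
\item[(G2)] Let $C\to B$ be a prestable curve with a section. Then $\Pic_{C/B}$ classifies line bundles trivialized along the section. The subfunctor $\Pic^0_{C/B}$ of bundles having degree zero on every component of every geometric fiber is open, and is represented by a smooth separated $B$-scheme \cite[8.1/4, 9.2/13, 9.4/1]{BLR}.
\item[(G3)] Let $C\to S$ be flat and proper, with $S$ noetherian, and let $\psi$ be a homomorphism of line bundles on $C$. There is a closed subscheme of $S$ through which $T\to S$ factors if and only if $\psi_T=0$. It is the preimage of the zero section of the linear scheme of homomorphisms \cite[III, 7.7.8]{EGA}.
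\item[(G4)] For a proper morphism and an \'etale sheaf of sets on its source, the stalk of the direct image at a geometric point is the set of sections over the geometric fiber \cite[XII, 5.1(i)]{SGA4}.
\item[(G5)] Let $Y\to H$ be a separated morphism of finite type to a locally noetherian scheme, and let $U\subset Y$ be a dense open subset. Suppose that, for every discrete valuation ring $R$ with fraction field $K$, every compatible pair of morphisms $\Spec K\to U$ and $\Spec R\to H$ comes from a morphism $\Spec R\to Y$. Then $Y\to H$ is proper. See \cite[II, 7.3.10(ii)]{EGA} and \cite[Limits of Schemes, Refined Noetherian valuative criteria]{Stacks}.
\item[(G6)] For a flat proper morphism of noetherian schemes with geometrically reduced fibers, the finite part of the Stein factorization is \'etale \cite[III, 7.8.10]{EGA}.
\end{enumerate}

\section{Logarithmic curves and their versal families}

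\subsection{The canonical log structure}
A marked prestable curve $C\to T$ determines canonical log structures on $C$ and on $T$, compatible with base change \cite{FKato}. A \emph{log curve} over a log scheme $T$ is such a curve, together with a morphism from the canonical log structure on $T$ to $\sM_T$. Its log structure $\sM_C$ is obtained by base change.

Away from nodes and markings, $\sM_C$ is the pull-back of $\sM_T$. Near a marking $z=0$, it is obtained by adjoining $\log z$. Near a node $xy=t$, it is obtained by adjoining $\log x$ and $\log y$, with the relation that their sum is the image of $\log t$ in $\sM_T$.

\subsection{Versal families}
The following is standard; compare the combinatorial charts of \cite{Holmes}.

\begin{lem}\label{lem:chart}
Every marked prestable curve $C_0$ over $\C$ is the fiber at $0$ of a family $C\to B$ as in Conventions \ref{con:B}, with $B$ smooth over the stack of prestable curves.
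\end{lem}
\begin{proof}
Start with a smooth chart of that stack. Deformations of a nodal curve are unobstructed and smooth its nodes independently \cite[Section 1]{DM}, and a smooth morphism has \'etale local sections through any $\C$-point. So (1) and (2) hold on an affine \'etale neighborhood of $0$.

For $I\subset E$, the subscheme $B_I=\{t_l=0\text{ for }l\in I\}$ is smooth. Removing from $B$ the components of the $B_I$ which miss $0$, we make every $B_I$ irreducible. Over $B_I$, separate the two branches at each node $l\in I$. This gives a family of possibly disconnected nodal curves, whose Stein factorization $B_I'\to B_I$ is finite \'etale by (G6).

The $\sigma_v$ and the preimages of the nodes in $I$ define sections of $B_I'\to B_I$. Since $B_I$ is connected, any two of these agree everywhere or nowhere. The sections defined by the $\sigma_v$ cover $B'_I$, because they do so over $0$. The points of $B_I'$ over $0$ are the vertices of the graph obtained from $G$ by contracting the edges outside $I$. Over a geometric point $b$ with $\{l:t_l(b)=0\}=I$, they are the irreducible components of $C_b$. This proves (3).
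\end{proof}

\end{document}
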